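\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WP}{\mathbb{WP}}
\newcommand{\DC}{\mathcal{D}_C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Pol}{Pol}

\title{\textbf{The initial ideal of the Dubrovin threefold:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Agostini, \c{C}elik and Sturmfels showed that the ideal of the Dubrovin
threefold of a non-hyperelliptic curve has a prime initial ideal, which
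defines the Segre product of the canonical ring with a polynomial ring.
We give a short proof by viewing points of the threefold as jets of arcs
on the curve. One induction replaces the lifting of generators by explicit
formulas. The only theorem we quote in the proof is Max Noether's.
\end{abstract}

\section{Introduction}\label{sec1}

Fix a smooth non-hyperelliptic complex projective curve $C$ of genus
$g\geq 3$, with canonical bundle $K$, and a basis
$\omega=(\omega_1,\ldots,\omega_g)$ of $H^0(C,K)$. We work in the ring
\[
S\,=\,\CC[U,V,W]\,=\,\CC[u_1,\ldots,u_g,\,v_1,\ldots,v_g,\,w_1,\ldots,w_g],
\]
where $u_i,v_i,w_i$ have degrees $1,2,3$, and we set
$\WP^{3g-1}={\rm Proj}(S)$. In a chart of $C$ with coordinate $z$, write
$\omega=H\,dz$, so that $H$ is a vector of $g$ holomorphic functions.
The cone over the \emph{Dubrovin threefold} $\DC\subset\WP^{3g-1}$ is the
Zariski closure of the set of points
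\begin{equation}\label{eq:param}
U=aH,\qquad V=bH+a^2H',\qquad W=cH+\tfrac32\,abH'+\tfrac12\,a^3H''.
\end{equation}
Here $a,b,c\in\CC$, and $H,H',H''$ are evaluated at any point of any chart.
This is the definition in \cite[Remarks 2.2 and 2.3]{ACS}, after renaming
$2b$ as $b$ and $-\omega$ as $\omega$. For a normalized basis, these points
yield Krichever's solutions of the Kadomtsev-Petviashvili equation
\cite[Theorem 3.1.3]{Dub}. We write $I\subset S$ for the homogeneous ideal
of $\DC$.

The main theorem of Agostini, \c{C}elik and Sturmfels
\cite[Theorem 5.3]{ACS} identifies an initial ideal of $I$. Its generators
are the $2\times2$ minors of the $g\times 3$ matrix $(UVW)$ and the
polarizations of the equations of the canonical curve. The difficulty is to
complete each of these, by trailing terms, to a polynomial that vanishes on
\eqref{eq:param}. The proof in \cite{ACS}, which is the only one we know of,
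does this with nineteen explicit formulas: three for minors, six for
quadrics and ten for cubics. It uses Petri's theorem to reduce to these
cases and a separate computation for plane quartics, and it ends with a
dimension argument. The proof below needs none of these steps. Its
mechanism can be seen in one example.

\begin{example}\label{ex:running}
Fix $i<j$ and put $m_{rs}=H_i^{(r)}H_j^{(s)}-H_j^{(r)}H_i^{(s)}$.
Substituting \eqref{eq:param} gives
\[
v_iw_j-v_jw_i\,\,=\,\,\bigl(\tfrac32ab^2-a^2c\bigr)\,m_{01}
\,+\,\tfrac12\,a^3b\;m_{02}\,+\,\tfrac12\,a^5\,m_{12}.
\]
The terms are sorted by their number of factors $a,b,c$. The shortest ones
involve the Wronskian $m_{01}\,dz^3$, which is a global section of $K^3$.
By Max Noether's theorem, $m_{01}=A(H)$ for a cubic form $A$. Replace each
monomial $u_pu_qu_r$ of $A$ by $\frac32u_pv_qv_r-u_pu_qw_r$, and subtract
the result from the minor. This cancels the terms with three factors.
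We shall see that the shortest remaining terms \emph{always} have global
sections as coefficients. Hence the terms $a^3b$ and $a^5$ can be cancelled
in turn, and there is no need to compute them.
\end{example}

Section~\ref{sec2} proves this fact about shortest terms. It is a variant,
for curves, of the filtration on jet differentials introduced by Green and
Griffiths \cite{GG}; see \cite[\S 2]{Cad} for a recent account.
Section~\ref{sec3} states the main result as Theorem~\ref{thm:main} and
proves it. Repeated cancellation of leading terms is the subduction method
from the theory of SAGBI and Khovanskii bases \cite{KM,RS}. The idea of
obtaining trailing terms from Noether's theorem is taken from
\cite[Lemma 5.6]{ACS}, which is essentially the case $n=d$ of our
Lemma~\ref{lem:lift}. Our contribution is to combine these ideas so that
all cancellations become instances of a single step. Section~\ref{sec4}
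records some consequences and is not needed for the proof.

\section{Parametrization by Arcs}\label{sec2}

We first describe \eqref{eq:param} without charts. An \emph{arc} is a germ
of a holomorphic map $\gamma:(\CC,0)\to C$. If $\eta$ is a holomorphic
$1$-form defined near $p=\gamma(0)$, we set
\[
j_\gamma(\eta)=(\eta_0,\eta_1,\eta_2)\in\CC^3,
\qquad\text{where}\quad
\gamma^*\eta=(\eta_0+\eta_1s+\eta_2s^2+\cdots)\,ds.
\]
In a chart $z$ around $p$, the \emph{coordinates} of $\gamma$ are
$(a,b,c)=j_\gamma(dz)$. This means that
$z(\gamma(s))=z(p)+as+\frac12bs^2+\frac13cs^3+\cdots$, so every triple
$(a,b,c)$ occurs at every point $p$. For a holomorphic function $h$ near
$p$, Taylor's formula gives
\[
\gamma^*(h\,dz)\,=\,
\bigl(h+ah's+\tfrac12(bh'+a^2h'')s^2+\cdots\bigr)\,(a+bs+cs^2+\cdots)\,ds,
\]
with $h,h',h''$ evaluated at $p$. Multiplying out, we get
\begin{equation}\label{eq:taylor}
j_\gamma(h\,dz)\,\,=\,\,h\cdot(a,b,c)\,+\,
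\bigl(0,\;a^2h',\;\tfrac32abh'+\tfrac12a^3h''\bigr).
\end{equation}
Taking $h=H_1,\ldots,H_g$ shows that the points \eqref{eq:param} are exactly
the points $j_\gamma(\omega)\in\CC^{3g}$. Each polynomial $F\in S$ thus
defines a function $F^*(\gamma)=F(j_\gamma(\omega))$ on the set of arcs, and
\[
I\,=\,\{\,F\in S\,:\,F^*=0\,\}.
\]

We give $a,b,c$ the degrees $1,2,3$. The \emph{length} of a monomial, in $S$
or in $\CC[a,b,c]$, is its number of factors. For instance, $a^2c$ and
$u_1u_2w_1$ have degree $5$ and length $3$. Length never exceeds degree.
A polynomial \emph{has length $n$} if all its monomials do.

\begin{definition}
A \emph{jet differential} of degree $d$ is a function $Q$ on the set of arcs
which, in every chart, has the form $Q=\sum_\mu q_\mu(p)\,\mu$. Here $\mu$
runs over the monomials of degree $d$ in $a,b,c$, and the $q_\mu$ are
holomorphic. We write $\ord(Q)\geq n$ if, in every chart, $q_\mu=0$ for
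all $\mu$ of length less than $n$.
\end{definition}

By \eqref{eq:param}, $F^*$ is a jet differential of degree $d$ for every
$F\in S_d$.

\begin{lemma}\label{lem:glue}
Let $Q$ be a jet differential with $\ord(Q)\geq n$, and let $\mu$ have
length $n$. Then the local expressions $q_\mu\,dz^n$ glue to a section in
$H^0(C,K^n)$.
\end{lemma}

\begin{proof}
Let $\tilde z$ be a second chart, with $d\tilde z=h\,dz$ on the overlap.
By \eqref{eq:taylor}, the coordinates of an arc in the two charts satisfy
\[
(\tilde a,\tilde b,\tilde c)\,=\,h\cdot(a,b,c)\,+\,
\text{terms of length at least $2$}.
\]
Substitute this into the expression for $Q$ in the chart $\tilde z$. That
expression has no terms of length less than $n$, so comparing terms of
length $n$ gives $q_\mu=h^n\tilde q_\mu$. Hence
$q_\mu\,dz^n=\tilde q_\mu\,d\tilde z^{\,n}$.
\end{proof}

\section{The Canonical Initial Ideal}\label{sec3}

The canonical ring $R=\bigoplus_{n\geq0}R_n$, with $R_n=H^0(C,K^n)$, is an
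integral domain. The \emph{canonical ideal} $I_C$ is the kernel of the map
$\CC[U]\to R$, $u_i\mapsto\omega_i$. \emph{Max Noether's theorem}
\cite[p.~117]{ACGH} says that this map is surjective for every smooth
non-hyperelliptic curve. Thus $R=\CC[U]/I_C$.

The \emph{Segre product} of $R$ and $\CC[a,b,c]$ is the subring
\[
B\,=\,\bigoplus_\mu R_{{\rm length}(\mu)}\cdot\mu\,\,\subset\,\,R[a,b,c],
\]
where $\mu$ runs over all monomials in $a,b,c$. Each summand inherits the
degree and the length of its monomial $\mu$.

Let $\wedge_2(UVW)\subset S$ be the ideal of $2\times2$ minors of $(UVW)$.
Let $\Pol(I_C)\subset S$ be the ideal generated by the coefficients, with
respect to $x,y,t$, of the polynomials $f(xU+yV+tW)$ for $f\in I_C$. Since
substitution is a ring homomorphism, one gets the same ideal by letting $f$
run over any generating set of $I_C$.

Finally, assign the \emph{weights} $0,1,2$ to $u_i,v_i,w_i$. The initial
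form $\ini(F)$ of a nonzero polynomial is the sum of its terms of largest
weight. The \emph{canonical initial ideal} $\ini(I)$ is generated by the
initial forms of the nonzero elements of $I$. Since $I$ is homogeneous, its
homogeneous elements suffice for this. The weight of a monomial is its
degree minus its length. So, for $F\in S_d$, the initial form consists of
the \emph{shortest} terms of $F$.

\begin{theorem}[{\cite[Theorem 5.3]{ACS}}]\label{thm:main}
For every smooth non-hyperelliptic curve $C$, we have
\[
\ini(I)\,\,=\,\,\Pol(I_C)\,+\,\wedge_2(UVW).
\]
This ideal is prime, and $S/\ini(I)$ is isomorphic, as a graded ring, to the
Segre product $B$ of $\,\CC[U]/I_C$ and $\CC[a,b,c]$, where $a,b,c$ have
degrees $1,2,3$.
\end{theorem}

We shall show that both ideals equal the kernel of the ring homomorphism
\[
\sigma:S\to B,\qquad
u_i\mapsto a\,\omega_i,\quad v_i\mapsto b\,\omega_i,\quad w_i\mapsto c\,\omega_i .
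\]
This map preserves degree and length. It records the terms of length one in
\eqref{eq:param}. Hence, if $P\in S$ has length $n$, then in every chart
\begin{equation}\label{eq:lead}
P^*\,\,=\,\,\sigma(P)/dz^n\,+\,\text{terms of length greater than $n$}.
\end{equation}
Two lemmas are needed. The first is the standard presentation of a Segre
product (cf.~\cite[\S 3.1]{Sul}), which we prove for completeness.

\begin{lemma}\label{lem:segre}
The map $\sigma$ is surjective, and its kernel is
$J=\Pol(I_C)+\wedge_2(UVW)$.
\end{lemma}

\begin{proof}
By Noether's theorem, $B$ is spanned by the elements
$\omega_{i_1}\cdots\omega_{i_n}\,\mu$ with $\mu$ of length $n$. Each of these
is the image of a monomial, so $\sigma$ is surjective. The map $\sigma$
kills the minors. For a form $f\in I_C$ of degree $n$, it sends
$f(xU+yV+tW)$ to $(xa+yb+tc)^nf(\omega)=0$. Hence $J\subseteq\ker\sigma$.

Say that a monomial has \emph{type} $(k,l,m)$ if it has $k,l,m$ factors from
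$U,V,W$ respectively. It then maps into $R\cdot a^kb^lc^m$. So $\ker\sigma$
is spanned by its elements $P$ of a single type $(k,l,m)$. For such $P$, put
$f(U)=P(U,U,U)$. From $0=\sigma(P)=f(\omega)\,a^kb^lc^m$ we get $f\in I_C$.
Consider the coefficient of $x^ky^lt^m$ in $f(xU+yV+tW)$, which lies in
$\Pol(I_C)$. It arises from $P$ by replacing each monomial $M$ with a sum of
$N=\frac{(k+l+m)!}{k!\,l!\,m!}$ monomials that have the same type and the
same multiset of indices as $M$. Modulo the minors, we may swap the indices
of any two factors, so each of these monomials is congruent to $M$.
Therefore $NP\in J$, and so $P\in J$.
\end{proof}

The second lemma supplies all the trailing terms.

\begin{lemma}\label{lem:lift}
Let $Q$ be a jet differential of degree $d$ with $\ord(Q)\geq n$. Then
$Q=G^*$ for some $G\in S_d$ whose monomials all have length at least $n$.
\end{lemma}

\begin{proof}
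We use descending induction on $n$. If $n>d$, then $Q=0$ and we take $G=0$.
Suppose $n\leq d$. By Lemma~\ref{lem:glue}, the terms of length $n$ in $Q$,
multiplied by $dz^n$, form an element of $B$ of degree $d$ and length $n$.
Since $\sigma$ is surjective, this element equals $\sigma(P)$ for some
$P\in S_d$ of length $n$. By \eqref{eq:lead}, we have $\ord(Q-P^*)\geq n+1$.
By induction, $Q-P^*=G_1^*$ for some $G_1\in S_d$ whose monomials have
length at least $n+1$. Take $G=P+G_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $B\subset R[a,b,c]$ is a domain. By Lemma~\ref{lem:segre}, all
assertions follow once we show that $\ini(I)=\ker\sigma$.

Let $F\in I$ be nonzero and homogeneous, and let $n$ be the length of
$\ini(F)$. By \eqref{eq:lead}, the part of length $n$ in $F^*$ is
$\sigma(\ini(F))/dz^n$. Since $F^*=0$, we get $\ini(F)\in\ker\sigma$.

Conversely, let $P\in\ker\sigma$ be nonzero, of degree $d$ and length $n$.
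Such elements span $\ker\sigma$. By \eqref{eq:lead}, we have
$\ord(P^*)\geq n+1$. Lemma~\ref{lem:lift} gives $G\in S_d$ with $G^*=P^*$,
all of whose monomials have length greater than $n$. Then $P-G\in I$ and
$\ini(P-G)=P$.
\end{proof}

\section{Consequences and Extensions}\label{sec4}

Lemma~\ref{lem:lift} applies to all jet differentials, so it also identifies
the coordinate ring of $\DC$.

\begin{corollary}\label{cor:ring}
The map $F\mapsto F^*$ is an isomorphism from $(S/I)_d$ onto the space of
jet differentials of degree $d$. The dimension of this space is
\[
\sum_{k+2l+3m=d}h^0\bigl(C,K^{k+l+m}\bigr).
\]
\end{corollary}

\begin{proof}
The map is injective by the description of $I$ in Section~\ref{sec2}, and it
is surjective by Lemma~\ref{lem:lift} with $n=0$. Passing to an initial
ideal preserves the Hilbert function, so $\dim(S/I)_d=\dim B_d$.
\end{proof}

\begin{example}[$g=3$]
In degrees $3$ and $4$, the ring $S$ has dimensions $22$ and $48$, while
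$S/I$ has dimensions $10+6+3=19$ and $14+10+6+6=36$. So $I$ contains three
independent cubics and twelve independent quartics. This matches
\cite[Theorem 3.8]{ACS}, where one finds three cubic generators, with nine
multiples by the $u_i$, and three quartic generators.
\end{example}

\begin{remark}[More Taylor coefficients]
One can keep any number $r\geq1$ of Taylor coefficients in the definition of
$j_\gamma$. Then $(UVW)$ becomes a $g\times r$ matrix whose $k$th column has
degree $k$ and weight $k-1$, and arcs have coordinates $a_1,\ldots,a_r$ with
$\deg(a_k)=k$. The $k$th entry of $j_\gamma(h\,dz)$ equals $ha_k$ plus terms
of degree $k$ and length at least two. This is all that we used about
\eqref{eq:taylor}. Hence Theorem~\ref{thm:main} holds for every $r$, with
the same proof, when $I_C$ is polarized in $r$ vectors and $\CC[a,b,c]$ is
replaced by $\CC[a_1,\ldots,a_r]$.
\end{remark}

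\begin{remark}[The limit threefold]
In ordinary projective space $\PP^{3g-1}$, the ideal $\ini(I)$ defines the
Segre embedding of $C\times\PP^2$. In $\WP^{3g-1}$ it defines a threefold
fibered over $C$. Over the open set $\{\omega_i\neq0\}$, the coordinates
$(u_i:v_i:w_i)$ identify this threefold with the product of that set and
$\PP(1,2,3)$.

The informal description of the limit as a product in \cite{ACS} should be
read in this local sense. Indeed, an isomorphism with $C\times\PP(1,2,3)$
would preserve the fibers, since they are rational and $g>0$. In each fiber
it would preserve the curve $\{U=0\}$, which is the only effective divisor
that generates the class group. The surface $\{U=0\}$ would then be
isomorphic to $C\times\PP^1$. But its fiber coordinate $v_i^3/w_i^2$ changes
by the factor $\omega_j/\omega_i$ from one open set to another. So this
surface is $\PP(\mathcal{O}_C\oplus K)$, which, unlike $C\times\PP^1$,
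contains a curve of negative self-intersection.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ACS}
D.~Agostini, T.~\"O.~\c{C}elik and B.~Sturmfels:
\emph{The Dubrovin threefold of an algebraic curve},
Nonlinearity {\bf 34} (2021); {\tt arXiv:2005.08244}.
Statement numbers refer to the arXiv version.

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris:
\emph{Geometry of Algebraic Curves, Volume I},
Grundlehren der mathematischen Wissenschaften {\bf 267}, Springer, 1985.

\bibitem{Cad}
B.~Cadorel:
\emph{Hyperbolicity of generic hypersurfaces of polynomial degree via
Green-Griffiths jet differentials}, {\tt arXiv:2406.19003}.

\bibitem{GG}
M.~Green and P.~Griffiths:
\emph{Two applications of algebraic geometry to entire holomorphic mappings},
The Chern Symposium 1979, Springer, 1980, 41--74.

\bibitem{KM}
K.~Kaveh and C.~Manon:
\emph{Khovanskii bases, higher rank valuations, and tropical geometry},
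SIAM J.~Appl.~Algebra Geom.~{\bf 3} (2019) 292--336.

\bibitem{RS}
L.~Robbiano and M.~Sweedler:
\emph{Subalgebra bases}, Commutative Algebra (Salvador, 1988),
Lecture Notes in Mathematics {\bf 1430}, Springer, 1990, 61--87.

\bibitem{Sul}
S.~Sullivant:
\emph{Toric fiber products}, J.~Algebra {\bf 316} (2007) 560--577.

\end{thebibliography}

\end{document}
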